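\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\bbk}{\Bbbk}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mF}{\mathfrak{F}}
\newcommand{\mG}{\mathfrak{G}}
\newcommand{\mD}{\mathfrak{D}}
\newcommand{\mMC}{\mathfrak{MC}}
\newcommand{\Cobar}{\mathrm{Cobar}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\map}{\mathbf{map}}
\newcommand{\HoAlg}{\mathsf{HoAlg}}
\newcommand{\sHoAlg}{\mathsf{HoAlg}^{\Delta}_{\mathcal{C}}}
\newcommand{\sLie}{\mathfrak{S}\mathsf{Lie}_{\infty}}
\newcommand{\tLie}{\mathfrak{S}\mathsf{Lie}_{\infty}^{\mathrm{MC}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\curv}{\mathrm{curv}}
\newcommand{\hotimes}{\,\hat{\otimes}\,}
\newcommand{\pa}{\partial}
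\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\D}{\Delta}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{Why are $\infty$ quasi-isomorphisms invertible?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dolgushev, Hoffnung and Rogers proved that $\Cobar(\cC)$-algebras are the objects of a category enriched over filtered shifted $L_\infty$-algebras, that this category integrates to one enriched over Kan complexes, and that $\pi_0$ of the latter is the localization at $\infty$ quasi-isomorphisms. We give a short proof of this theorem, with the same hypotheses and the same mapping spaces. To invert an $\infty$ quasi-isomorphism, we only extend chain maps into acyclic complexes and invert coalgebra maps with bijective linear term. We need no Goldman--Millson theorem, minimal models, homotopy transfer or model structure. The enrichment follows from two identities, both of which hold on cogenerators by definition. The Homotopy Transfer Theorem comes out as a by-product.
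\end{abstract}

\section{Introduction}

This note is prompted by the answer that V.~Dolgushev, A.~Hoffnung and C.~Rogers gave in \cite{DHR} to the question in the title of their paper. Fix a cooperad $\cC$, and let $\Cat_\cC$ be the category of $\Cobar(\cC)$-algebras and $\infty$-morphisms. Their main result has two halves. The first is a construction: the convolution $L_\infty$-algebras $\Hom(\cC(A),B)$ are the mapping objects of an enriched category, and their Maurer--Cartan spaces assemble into a category $\sHoAlg$ enriched over Kan complexes \cite[Section 3]{DHR}. The second identifies $\pi_0(\sHoAlg)$ with the localization of $\Cat_\cC$ at $\infty$ quasi-isomorphisms \cite[Theorem 4.1]{DHR}. We reprove both halves from the definitions.

The difficult point is that every $\infty$ quasi-isomorphism $F\colon A\to B$ has a homotopy inverse. Our argument runs as follows. Suppose first that the linear term of $F$ is surjective. Its kernel is then an acyclic subcomplex of $\cC(A)$, hence a retract. Together with $F$, a retraction identifies $A$ with the product of $B$ and this kernel, so $F$ is a homotopy equivalence. For general $F$, apply this remark to the evaluation $B[t,dt]\to B$ at $t=0$. It gives $B[t,dt]\cong B\oplus E$ with $E$ acyclic. In the sequence
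\[
A\oplus E\xrightarrow{\;F\oplus\id\;}B\oplus E\cong B[t,dt]\xrightarrow{\;t=1\;}B,
\]
the second arrow and the composite both fall under the surjective case. Hence $F\oplus\id$ is a homotopy equivalence, and so is $F$.

For the first half, we let the symmetric coalgebra on $\Hom(\cC(A),B)$ act by linear maps $\cC(A)\to\cC(B)$. The $L_\infty$-relations and the axioms of an enriched category then reduce to the Leibniz rule and the associativity of composition. No sums over shuffles appear.

Here is the plan. Section \ref{sec:background} contains the definitions and two elementary lemmas. Section \ref{sec:enriched} proves the first half of the main result (Theorems \ref{thm:enriched} and \ref{thm:simplicial}), except for the filling of horns, which is done in Appendix \ref{app:Kan}. Section \ref{sec:localization} proves the second half (Theorem \ref{thm:main}). Section \ref{sec:HTT}, which the main result does not use, derives the Homotopy Transfer Theorem from the same two lemmas.

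\subsubsection*{Related work}

In \cite{DHR}, homotopy inverses are obtained by comparing filtered convolution algebras and then applying the Goldman--Millson theorem of \cite{DR-GM}. E.~Hoffbeck, J.~Leray and B.~Vallette \cite{HLV} carry this strategy over to properads. Other proofs, in various settings, use a model structure on coalgebras \cite{LH,Vallette}, or build the inverse and the homotopy by obstruction theory \cite{FOOO,Kim}.

The shortest earlier route that we know goes through minimal models, following M.~Kontsevich \cite{Kontsevich}; see \cite[Section 10.4]{LV} and \cite[Lemma 3.8]{KS}. One transfers the structure to cohomology, decomposes each algebra into a minimal and a linear contractible part, inverts a morphism with bijective linear term, and contracts the contractible part by a linear homotopy. We keep the last two steps, which are the easy ones. In place of the transfer and decomposition theorems we use Lemma \ref{lem:extend}, whose proof is a single formula.

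Closest to this note is the work of C.~Rogers on categories of fibrant objects. The splitting of acyclic fibrations (Lemma \ref{lem:split}) and the idea of its proof are in \cite[Lemma 7.4]{Rogers} for Lie $n$-algebras and in \cite[Proposition 5.2]{MR} for complete $A_\infty$-algebras. The reduction of weak equivalences to acyclic fibrations is K.~Brown's factorization lemma \cite{Brown}. That lemma requires pullbacks of fibrations along arbitrary $\infty$-morphisms, which take a separate construction in \cite{Rogers,Vallette}. Our observation is that the splitting should be applied first, to the path object. The only pullback needed then becomes a direct sum, and the rest of that theory can be left out.

The action used in Section \ref{sec:enriched} is an instance of Sweedler's idea of measuring \cite{AJ}. B.~Le~Grignou \cite{LG} used this idea to enrich coalgebras over a cooperad in cocommutative coalgebras. The proof of the universal property is Quillen's path object argument \cite{Quillen}, as it is in \cite{DHR}. Appendix \ref{app:Kan} is a version of the arguments of V.~Hinich \cite{Hinich} and E.~Getzler \cite{Getzler}.

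\subsubsection*{Notation and conventions}

We work over a field $\bbk$ of characteristic zero. Cochain complexes are subject to no boundedness or finiteness assumption, and the Koszul sign rule is in force. We write $S(L)=\bigoplus_{m\ge0}S^m(L)$ for the counital symmetric coalgebra. The letter $p$ denotes the projections $S(L)\to L$ and $\cC(A)\to A$ onto cogenerators. The dg algebra of polynomial forms on the $n$-simplex is $(\Om_n,d)$, so that $\Om_1=\bbk[t,dt]$. ``MC'' stands for ``Maurer--Cartan''.

\section{Background on homotopy algebras}
\label{sec:background}

Throughout, $\cC=\bbk\mathbf{1}\oplus\cC_\circ$ is a coaugmented dg cooperad subject to the hypotheses of \cite[Theorem 3.6]{DHR}:

\begin{cond}
\label{cond:C}
We have $\cC(0)=0$, and $\cC_\circ$ is the union of subcollections $0=\cF^0\cC_\circ\subset\cF^1\cC_\circ\subset\cdots$ such that the comultiplication of $\cC_\circ$ along any tree with $k$ internal vertices sends $\cF^m\cC_\circ$ into
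\[
\sum_{m_1+\dots+m_k=m}\cF^{m_1}\cC_\circ\otimes\dots\otimes\cF^{m_k}\cC_\circ .
\]
\end{cond}

A graded $\cC$-coalgebra $V$ has comultiplications $\D_n\colon V\to(\cC(n)\otimes V^{\otimes n})^{S_n}$, and we require that almost all of them vanish on any given vector. The coalgebra
\[
\cC(B)=\bigoplus_{n\ge1}\big(\cC(n)\otimes B^{\otimes n}\big)_{S_n}
\]
is cofree. That is, coalgebra maps $U\colon V\to\cC(B)$ correspond bijectively to degree zero linear maps $U'=pU\colon V\to B$, through the formula
\begin{equation}
\label{eq:cofree}
U=\sum_{n\ge1}\frac1{n!}\big(1\otimes (U')^{\otimes n}\big)\D_n .
\end{equation}
Here and below, the projection to coinvariants is understood.

A \emph{predifferential} on $V$ is a degree one map $D$ that commutes with all $\D_n$, where it acts on $\cC(n)\otimes V^{\otimes n}$ by the Leibniz rule, using the differential of $\cC$ on the first factor. We do not require $D^2=0$. If $V$ and $\cC(B)$ carry predifferentials and $U\colon V\to\cC(B)$ is a coalgebra map, then
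\begin{equation}
\label{eq:test}
DU=UD\quad\Longleftrightarrow\quad pDU=pUD .
\end{equation}
Indeed, $DU-UD$ is a coderivation along $U$, and such a map into a cofree coalgebra is determined by its projection. The same facts hold for symmetric coalgebras, where coalgebra maps are required to preserve $1$ and coderivations to annihilate it.

We use the standard description of $\Cobar(\cC)$-algebras \cite[Proposition 2.15]{GJ}: such a structure on a complex $(A,\pa)$ is a predifferential $D$ on $\cC(A)$ with $D^2=0$ and $D|_A=\pa$. Thus $D=\pa+Q$, where $\pa$ is induced by the differentials of $\cC$ and $A$, and $Q$ is a coderivation whose projection $pQ$ lists the operations. From now on we say simply \emph{algebra}.

An \emph{$\infty$-morphism} $F\colon A\to B$ is a coalgebra map $\cC(A)\to\cC(B)$ that commutes with $D$. These are the morphisms of $\Cat_\cC$. The \emph{linear term} of a coalgebra map $F$ is its restriction $f\colon A\to B$. An $\infty$-morphism is \emph{strict} if $F=\cC(f)$, and it is an \emph{$\infty$ quasi-isomorphism} if $f$ is a quasi-isomorphism.

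We need three constructions.
\begin{itemize}
\item Every complex $E$ is a \emph{trivial algebra}, with $Q=0$. In this case $pD=\pa p$. By \eqref{eq:test}, $\infty$-morphisms $R\colon X\to E$ are the same as chain maps $R'\colon(\cC(X),D)\to E$.

\item The direct sum $A\oplus B$ is an algebra with componentwise operations, so the projections $\pr_A$ and $\pr_B$ are strict. It is the product in $\Cat_\cC$: given $F\colon X\to A$ and $G\colon X\to B$, the coalgebra map $(F,G)$ with projection $(F',G')$ passes the test \eqref{eq:test} in each component. In particular, we can form direct sums of $\infty$-morphisms.

\item The \emph{path algebra} $B\otimes\Om_1$ has the operations of $B$, extended $\Om_1$-linearly. The inclusion of constants $i\colon B\to B\otimes\Om_1$ and the evaluations $\ev_0,\ev_1\colon B\otimes\Om_1\to B$ at $t=0,1$ are strict quasi-isomorphisms, and $\ev_0\,i=\ev_1\,i=\id$.
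\end{itemize}

\subsection{Two elementary lemmas}

The first lemma is the familiar formal inverse function theorem. It is the only place where the filtration of $\cC_\circ$ enters.

\begin{lem}
\label{lem:inverse}
A coalgebra map $U\colon\cC(X)\to\cC(Y)$ with bijective linear term $u$ is bijective. In particular, an $\infty$-morphism with bijective linear term is an isomorphism in $\Cat_\cC$.
\end{lem}

\begin{proof}
For $m\ge0$, let $V_m\subset\cC(X)$ be spanned by $X$ and the vectors $(\gamma;x_1,\dots,x_n)$ with $\gamma\in\cF^m\cC_\circ$. Put $V_{-1}=0$. By \eqref{eq:cofree}, we evaluate $U$ on such a vector by decomposing $\gamma$ along two-level trees and applying $U'$ at the upper vertices. The term in which all upper vertices carry $\mathbf1$ is $(\gamma;ux_1,\dots,ux_n)$. In every other term some upper vertex carries an element of $\cC_\circ$. By Condition \ref{cond:C}, the lower vertex then carries $\mathbf1$ or an element of $\cF^{m-1}\cC_\circ$.

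Hence $\nu=\id-\cC(u^{-1})U$ maps $V_m$ to $V_{m-1}$. The $V_m$ exhaust $\cC(X)$, so $\sum_{k\ge0}\nu^k$ is well defined and inverse to $\cC(u^{-1})U$.
\end{proof}

\begin{lem}
\label{lem:extend}
Let $W$ be a subcomplex of an algebra $X$, and let $E$ be an acyclic trivial algebra. For every chain map $f\colon W\to E$ there is an $\infty$-morphism $R\colon X\to E$ whose linear term extends $f$.
\end{lem}

\begin{proof}
Choose $h\colon E\to E$ of degree $-1$ with $\pa h+h\pa=\id$. Extend $hf$ to a linear map $k\colon\cC(X)\to E$ of degree $-1$, and put
\[
R'=\pa k+kD .
\]
This is a chain map, and on $W$ it equals $\pa hf+hf\pa=f$.
\end{proof}

\section{The enriched category $\HoAlg_\cC$ and its integration}
\label{sec:enriched}

\subsection{What has to be constructed}
\label{sec:reminder}

We recall the definitions from \cite{DR-enh}. A \emph{filtered $\sLie$-algebra} (or filtered shifted $L_\infty$-algebra) is a graded vector space with a complete filtration $L=\cF_1L\supset\cF_2L\supset\cdots$ and a square-zero degree one coderivation $D$ of $S(L)$. The brackets $\{f_1,\dots,f_m\}=pD(f_1\cdots f_m)$ must send $\cF_{i_1}L\otimes\dots\otimes\cF_{i_m}L$ into $\cF_{i_1+\dots+i_m}L$. A degree zero vector $\al$ is an \emph{MC element} if $\curv(\al):=pD(e^\al)$ vanishes.

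A morphism $L_1\to L_2$ in the category $\tLie$ consists of an MC element $\al\in L_2$ and a continuous $\infty$-morphism $F$ from $L_1$ to the twist of $L_2$ by $\al$. It is encoded by the map $x\mapsto e^\al F(x)$ of completed symmetric coalgebras, and it can be recovered from the projection of this map to $L_2$. Morphisms are composed by composing these maps. The monoidal product is $\oplus$, with unit $0$ and with $S(L_1\oplus L_2)=S(L_1)\otimes S(L_2)$.

To obtain a $\tLie$-enriched category, it therefore suffices to give filtered $\sLie$-algebras $\map(A,B)$, an associative family of continuous dg coalgebra maps
\[
S(\map(B,C))\otimes S(\map(A,B))\to S(\map(A,C)),\qquad y\otimes x\mapsto y*x,
\]
and MC elements $\iota_A\in\map(A,A)$ such that
\begin{equation}
\label{eq:unit}
p(x*e^{\iota_A})=px=p(e^{\iota_B}*x)\qquad\text{for all } x\in S(\map(A,B)).
\end{equation}

\subsection{The enrichment comes from an action}

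For algebras $A$ and $B$, put $L=\map(A,B)=\Hom(\cC(A),B)$. Let $\cF_kL$ consist of the maps that vanish on the summands of arity less than $k$. This filtration is complete, and $L=\cF_1L$ because $\cC(0)=0$. We let $x=f_1\cdots f_m\in S(L)$ act by
\[
\widehat x=(1\otimes f_1\otimes\dots\otimes f_m)\D_m\colon\ \cC(A)\to\cC(B),\qquad \widehat1=0 .
\]
The counit axiom gives $p\,\widehat x=px$. By \eqref{eq:cofree}, if $\al$ has degree zero, then $U_\al:=\widehat{e^\al}$ is the coalgebra map with projection $\al$.

Write $[D,\widehat x]=D\widehat x-(-1)^{|x|}\widehat xD$. Define a coderivation $D$ of $S(L)$ and a coalgebra map $*$ by their projections:
\begin{equation}
\label{eq:def}
p(Dx)=p\,[D,\widehat x],\qquad\quad p(y*x)=p\,\widehat y\,\widehat x .
\end{equation}
Written out, these formulas read
\begin{gather*}
\{f\}=\pa f-(-1)^{|f|}fD+pQ(1\otimes f)\D_1,\\
\{f_1,\dots,f_m\}=pQ(1\otimes f_1\otimes\dots\otimes f_m)\D_m\qquad(m\ge2),\\
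p\big(g*(f_1\cdots f_m)\big)=g\,(1\otimes f_1\otimes\dots\otimes f_m)\D_m\qquad(m\ge1),
\end{gather*}
where $g\in\map(B,C)$, and all other components of $p(y*x)$ vanish. So they define exactly the brackets and the composition of \cite{DHR}.

\begin{lem}
\label{lem:action}
We have $\widehat{Dx}=[D,\widehat x]$ and $\widehat{y*x}=\widehat y\,\widehat x$.
\end{lem}

\begin{proof}
The tensor product of a cocommutative coalgebra and a $\cC$-coalgebra is a $\cC$-coalgebra: one applies the $n$-fold coproduct to the first factor and $\D_n$ to the second. Apply \eqref{eq:cofree} to the linear map $S(L)\otimes\cC(A)\to B$ given by $x\otimes v\mapsto(px)(v)$. For $x=f_1\cdots f_m$, only the term $n=m$ survives. The $m!$ orderings of the $f_j$ contribute equally to it, because $\D_mv$ is $S_m$-invariant. Hence
\[
\cE\colon S(L)\otimes\cC(A)\to\cC(B),\qquad x\otimes v\mapsto\widehat x(v),
\]
is a map of $\cC$-coalgebras.

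The first identity says that $\cE$ intertwines the predifferentials $D\otimes1+1\otimes D$ and $D$. The second says that the coalgebra maps $\cE\circ(*\otimes1)$ and $\cE\circ(1\otimes\cE)$ coincide. By \eqref{eq:test} and cofreeness, both may be checked after applying $p$. They then become the definitions \eqref{eq:def}.
\end{proof}

\begin{thm}
\label{thm:enriched}
Formulas \eqref{eq:def} and the vectors $\iota_A=p\in\map(A,A)$ define a $\tLie$-enriched category $\HoAlg_\cC$. The assignment $F\mapsto F'$ is a bijection from $\infty$-morphisms $A\to B$ to MC elements of $\map(A,B)$.
\end{thm}

\begin{proof}
Lemma \ref{lem:action} gives
\begin{gather*}
p(D^2x)=p\,[D,[D,\widehat x]]=0,\\
pD(y*x)=p\,[D,\widehat y\,\widehat x]=p\big(Dy*x+(-1)^{|y|}y*Dx\big),\\
p\big((z*y)*x\big)=p\,\widehat z\,\widehat y\,\widehat x=p\big(z*(y*x)\big).
\end{gather*}
Coderivations and coalgebra maps are determined by their projections. Hence $D^2=0$, and $*$ is an associative map of dg coalgebras.

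We turn to the filtrations. Let $x=f_1\cdots f_m$ with $f_j\in\cF_{i_j}L$ and $i_j\ge1$, and put $b=\sum_j i_j\ge m$. The map $\D_m$ cuts a vector of arity $n$ into pieces of total arity $n$, so $\widehat x$ vanishes in arities less than $b$. The differential of $\cC(A)$ does not raise arity, so $p(Dx)\in\cF_bL$, as required. If $g\in\cF_a\map(B,C)$, then $p(g*x)=g\widehat x$ lies in $\cF_b$, and it vanishes unless $a\le m$. In that case $b\ge(a+b)/2$. Thus $*$ at worst halves filtration degrees, and so it is continuous.

Next, $\curv(\al)=p\,[D,U_\al]$. By \eqref{eq:test}, $\al$ is an MC element exactly when $U_\al$ is an $\infty$-morphism. Finally $U_{\iota_A}=\id$, so $\iota_A$ is an MC element and \eqref{eq:unit} follows from \eqref{eq:def}.
\end{proof}

\subsection{The simplicial category $\sHoAlg$}

For a filtered $\sLie$-algebra $L$, let $\mMC_n(L)$ be the set of MC elements of
\[
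L\hotimes\Om_n=\varprojlim_k\,(L/\cF_kL)\otimes\Om_n .
\]
Extend $*$ linearly over $\Om_n$. The composite of $n$-simplices $\beta\in\mMC_n(\map(B,C))$ and $\al\in\mMC_n(\map(A,B))$ is defined as the image $p(e^\beta*e^\al)$ of $\beta\oplus\al$ under the $\infty$-morphism $*$. This series converges because $*$ is continuous.

\begin{thm}
\label{thm:simplicial}
The simplicial sets $\mMC_\bullet(\map(A,B))$ are Kan complexes. With the above composition they form a simplicial category $\sHoAlg$, whose category of $0$-simplices is $\Cat_\cC$.
\end{thm}

\begin{proof}
A degree zero vector $\al\in\map(A,B)\hotimes\Om_n$ defines a linear map $\cC(A)\to B\otimes\Om_n$ and is determined by it. Extend scalars to $\Om_n$ in the preceding formulas. Then $U_\al\colon\cC(A)\otimes\Om_n\to\cC(B)\otimes\Om_n$ is the $\Om_n$-linear coalgebra map with projection $\al$. It commutes with $D+d$ exactly when $\al$ is an MC element, and $p(e^\beta*e^\al)=pU_\beta U_\al$.

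Composition of simplices is thus composition of maps. So it preserves the MC equation and is associative and unital. It commutes with faces and degeneracies because it is natural in $\Om_n$. The Kan condition is checked in Appendix \ref{app:Kan}.
\end{proof}

\section{$\pi_0(\sHoAlg)$ is the localization of $\Cat_\cC$}
\label{sec:localization}

Let $\mF\colon\Cat_\cC\to\pi_0(\sHoAlg)$ be the functor that fixes objects and sends $F$ to the connected component of $F'$. We call $F$ and $G$ \emph{homotopic} if $\mF(F)=\mF(G)$, and we call $F$ a \emph{homotopy equivalence} if $\mF(F)$ is invertible. Homotopy equivalences have the two-out-of-three property.

\begin{thm}
\label{thm:main}
Every $\infty$ quasi-isomorphism is a homotopy equivalence. Moreover, if a functor $\mG\colon\Cat_\cC\to\mD$ inverts all $\infty$ quasi-isomorphisms, then $\mG=\mG'\circ\mF$ for a unique functor $\mG'\colon\pi_0(\sHoAlg)\to\mD$.
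\end{thm}

\subsection{Constructing homotopy inverses}

An \emph{acyclic fibration} is an $\infty$-morphism whose linear term is a surjective quasi-isomorphism.

\begin{lem}[cf.\ {\cite[Lemma 7.4]{Rogers}}]
\label{lem:split}
Let $P\colon X\to Y$ be an acyclic fibration, and regard the kernel $E$ of its linear term as a trivial algebra. There is an isomorphism
\[
(P,R)\colon X\to Y\oplus E
\]
in $\Cat_\cC$ whose linear term sends each $e\in E$ to $(0,e)$. Furthermore, $P$ is a homotopy equivalence.
\end{lem}

\begin{proof}
The complex $E$ is acyclic, so Lemma \ref{lem:extend} extends $\id_E$ to an $\infty$-morphism $R\colon X\to E$. The linear term of $(P,R)$ is bijective, so $(P,R)$ is an isomorphism by Lemma \ref{lem:inverse}.

It remains to show that the projection $\pr_Y$ from $Z=Y\oplus E$ to $Y$ is a homotopy equivalence. It has the section $(\id,0)$, so we only need to join $(\pr_Y,0)$ to $\id_Z=(\pr_Y,\pr_E)$. We have
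\[
\map(Z,Z)=\map(Z,Y)\oplus\map(Z,E)
\]
as $\sLie$-algebras, and the second summand has no brackets beyond its differential. Put $\beta=\pr_E'$, and let $h$ be a contracting homotopy of $E$. The vector $t\beta+dt\,h\beta$ is the differential of $t\,h\beta$ in $\map(Z,E)\otimes\Om_1$, hence a cocycle. Thus $(\pr_Y',\ t\beta+dt\,h\beta)$ is the required $1$-simplex.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{thm:main}]
Let $F\colon A\to B$ be an $\infty$ quasi-isomorphism. Lemma \ref{lem:split}, applied to $\ev_0$, gives an isomorphism $\Psi\colon B\otimes\Om_1\to B\oplus E$, where $E=\ker\ev_0$ is an acyclic trivial algebra. Put
\begin{equation}
\label{eq:MN}
M=\ev_1\circ\Psi^{-1}\colon B\oplus E\to B,\qquad
N=M\circ(F\oplus\id_E)\colon A\oplus E\to B .
\end{equation}
Both are composites of $\infty$ quasi-isomorphisms, and the linear terms of both send $(0,b\otimes t)$ to $b$ for every $b\in B$. So $M$ and $N$ are acyclic fibrations, and hence homotopy equivalences. Therefore $F\oplus\id_E$ is a homotopy equivalence. Finally,
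\[
F\circ\pr_A=\pr_B\circ(F\oplus\id_E),
\]
and both projections are acyclic fibrations. Hence $F$ is a homotopy equivalence.
\end{proof}

\begin{remark}
\label{rem:formula}
The proof yields a formula for the inverse. Both $\mF(\ev_0)$ and $\mF(\ev_1)$ are inverse to $\mF(i)$, so $M$ is homotopic to $\ev_0\circ\Psi^{-1}=\pr_B$. Consequently $N$ is homotopic to $F\circ\pr_A$. Let $\Phi=(N,R)\colon A\oplus E\to B\oplus K$ be an isomorphism given by Lemma \ref{lem:split} for $N$. Then $\pr_A\circ\Phi^{-1}\circ(\id_B,0)$ is a homotopy inverse of $F$.
\end{remark}

\subsection{The functor $\mF$ is universal}

\begin{proof}[Proof of the second assertion of Theorem \ref{thm:main}]
The functor $\mF$ is bijective on objects and surjective on morphisms. It therefore suffices to show that $\mG(F_0)=\mG(F_1)$ whenever $F_0'$ and $F_1'$ are the endpoints of a $1$-simplex of $\mMC_\bullet(\map(A,B))$. The natural map
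\[
\map(A,B)\hotimes\Om_1\to\map(A,B\otimes\Om_1)
\]
preserves brackets and filtrations. By Theorem \ref{thm:enriched}, it turns this $1$-simplex into an $\infty$-morphism $H\colon A\to B\otimes\Om_1$ with $\ev_j\circ H=F_j$ for $j=0,1$. Since $\mG(i)$ is invertible and $\ev_0\,i=\ev_1\,i$, we have $\mG(\ev_0)=\mG(\ev_1)$. Hence $\mG(F_0)=\mG(F_1)$.
\end{proof}

The characterization of $\infty$ quasi-isomorphisms in \cite[Corollaries 4.5 and 4.8]{DHR} is now formal.

\begin{cor}
\label{cor:recognition}
If $F\colon A\to B$ is an $\infty$ quasi-isomorphism, then for every algebra $X$ the maps
\begin{align*}
F_*&\colon\mMC_\bullet(\map(X,A))\to\mMC_\bullet(\map(X,B)),\\
F^*&\colon\mMC_\bullet(\map(B,X))\to\mMC_\bullet(\map(A,X))
\end{align*}
are homotopy equivalences. Conversely, an $\infty$-morphism $F$ is an $\infty$ quasi-isomorphism if $\pi_0(F_*)$ is bijective for $X=A$ and $X=B$, or if the same is true of $\pi_0(F^*)$.
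\end{cor}

\begin{proof}
In a simplicial category, composition with a $1$-simplex is a simplicial homotopy between the compositions with its endpoints. So a homotopy inverse of $F$ induces homotopy inverses of $F_*$ and $F^*$.

Conversely, surjectivity of $\pi_0(F_*)$ for $X=B$ gives $G$ with $\mF(FG)=\id$. Then $\mF(FGF)=\mF(F)$, and injectivity for $X=A$ gives $\mF(GF)=\id$. The case of $F^*$ is dual. By Theorem \ref{thm:main}, the functor $A\mapsto H^\bullet(A)$ factors through $\mF$, so it inverts $F$.
\end{proof}

\section{Homotopy transfer is a change of coordinates}
\label{sec:HTT}

The same tools give the Homotopy Transfer Theorem in its usual form. (In \cite[Theorem 5.1]{DHR}, uniqueness is expressed through an auxiliary $\sLie$-algebra. We do not treat that formulation.) The automorphism $\Theta$ below is a coalgebraic version of the classical Kuranishi map; compare \cite{Getzler-HPT}. For a different short proof, by induction, see \cite{Petersen}.

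\begin{thm}
\label{thm:HTT}
Let $\vf\colon A\to B$ be a quasi-isomorphism from a complex to an algebra. Then $A$ has an algebra structure for which $\vf$ is the linear term of an $\infty$-morphism $F\colon A\to B$. If $\tilde F\colon\tilde A\to B$ is a second solution, then $F$ is homotopic to $\tilde F\circ G$ for some isomorphism $G\colon A\to\tilde A$ with linear term $\id$.
\end{thm}

\begin{proof}
Choose an injective chain map $j$ from $A$ to an acyclic complex $J$, for instance the cone of $\id_A$, and regard $J$ as a trivial algebra. A solution for $(\vf,j)\colon A\to B\oplus J$ gives a solution for $\vf$ after composing with $\pr_B$. So for existence we may assume that $\vf$ is an inclusion. Since $\bbk$ is a field, $B=A\oplus W$ for some acyclic subcomplex $W$.

By Lemma \ref{lem:extend}, the projection $\pi\colon B\to W$ extends to a chain map $r\colon\cC(B)\to W$. Let $\Theta$ be the coalgebra endomorphism of $\cC(B)$ with $p\Theta=(1-\pi)p+r$. Its linear term is the identity. By Lemma \ref{lem:inverse}, $\bar D=\Theta D\Theta^{-1}$ is defined, and it is another algebra structure on the complex $B$. From $\pi p\Theta=r$ we get
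\[
\pi p\bar D=rD\Theta^{-1}=\pa r\Theta^{-1}=\pa\pi p .
\]
So all operations of the new structure take values in $\ker\pi=A$. Hence $A$ is a subalgebra for this structure, and we take $F=\Theta^{-1}|_{\cC(A)}$.

For uniqueness, form $\Psi$, $N$ and $\Phi=(N,R)\colon\tilde A\oplus E\to B\oplus K$ for $\tilde F$, as in \eqref{eq:MN} and Remark \ref{rem:formula}. The linear term of $\Psi$ sends $\vf(a)\otimes1$ to $(\vf(a),\sigma(a))$, where $\sigma\colon A\to E$ is a chain map. Put $\lambda=(\id,\sigma)\colon A\to\tilde A\oplus E$, so that $N'\lambda=\vf$. Lemma \ref{lem:extend} gives an $\infty$-morphism $T\colon A\to K$ with linear term $R'\lambda$. Then $\Lambda=\Phi^{-1}\circ(F,T)$ has linear term $\lambda$, and $N\circ\Lambda=F$. The morphism $G=\pr_{\tilde A}\circ\Lambda$ has linear term $\id$, so it is an isomorphism. By Remark \ref{rem:formula}, $\tilde F\circ G$ is homotopic to $N\circ\Lambda=F$.
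\end{proof}

\appendix

\section{Proof of the Kan condition}
\label{app:Kan}

The simplicial set $\mMC_\bullet(L)$ is known to be a Kan complex for every filtered $\sLie$-algebra $L$ \cite{DR-enh,Getzler,Hinich}. We include a proof so that Theorem \ref{thm:simplicial} does not rest on a citation.

Let $n\ge1$ and fix a vertex of the $n$-simplex. Call the barycentric coordinates of the other vertices $t_1,\dots,t_n$. Then $\Om_n=\bigotimes_i\bbk[t_i,dt_i]$, and the horn at the fixed vertex is the union of the faces $t_i=0$. Let $\ve_i$ be the strict endomorphism of $L\hotimes\Om_n$ that sets $t_i=dt_i=0$. A horn in $\mMC_\bullet(L)$ amounts to MC elements $\al_1,\dots,\al_n$ of $L\hotimes\Om_n$ with $\ve_i\al_i=\al_i$ and $\ve_i\al_j=\ve_j\al_i$. We seek an MC element $\al$ with $\ve_j\al=\al_j$ for all $j$.

The vector $\al=\sum_i(1-\ve_1)\cdots(1-\ve_{i-1})\al_i$ has the right faces, because
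\[
\ve_j\al=\sum_{i\le j}(1-\ve_1)\cdots(1-\ve_{i-1})\ve_i\al_j
=\al_j-(1-\ve_1)\cdots(1-\ve_j)\al_j=\al_j .
\]
We correct it to an MC element. Let $\delta$ be the total differential of $L\hotimes\Om_n$, and let $h=\int_0^{t_1}$ be integration in the first variable. Then $h$ commutes with every $\ve_j$, and $\delta h+h\delta=1-\ve_1$.

Suppose that $\al$ has the right faces and that $c=\curv(\al)$ lies in $\cF_m$. This holds at the start with $m=1$. We have $\ve_jc=\curv(\al_j)=0$, so $\al-hc$ also has the right faces. The identity
\[
0=pD^2(e^\al)=pD(e^\al c)=\delta c+\sum_{k\ge1}\frac1{k!}\{\underbrace{\al,\dots,\al}_{k},c\}
\]
shows that $\delta c\in\cF_{m+1}$. Therefore
\[
\curv(\al-hc)\equiv c-\delta hc=h\delta c\equiv0\pmod{\cF_{m+1}} .
\]
Now replace $\al$ by $\al-hc$ and repeat. The $m$-th correction lies in $\cF_m$, so the process converges. Its limit fills the horn. \qed

\begin{thebibliography}{99}

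\bibitem{AJ} M. Anel and A. Joyal, Sweedler theory for (co)algebras and the bar-cobar constructions, arXiv:1309.6952.

\bibitem{Brown} K.S. Brown, Abstract homotopy theory and generalized sheaf cohomology, Trans. Amer. Math. Soc. {\bf 186} (1973) 419--458.

\bibitem{DHR} V.A. Dolgushev, A.E. Hoffnung and C.L. Rogers, What do homotopy algebras form?, Adv. Math. {\bf 274} (2015) 562--605; arXiv:1406.1751.

\bibitem{DR-GM} V.A. Dolgushev and C.L. Rogers, A version of the Goldman--Millson theorem for filtered $L_\infty$-algebras, arXiv:1407.6735.

\bibitem{DR-enh} V.A. Dolgushev and C.L. Rogers, On an enhancement of the category of shifted $L_\infty$-algebras, arXiv:1406.1744.

\bibitem{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, {\it Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Stud. Adv. Math. {\bf 46}, 2009.

\bibitem{Getzler} E. Getzler, Lie theory for nilpotent $L_\infty$-algebras, Ann. of Math. (2) {\bf 170} (2009) 271--301.

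\bibitem{Getzler-HPT} E. Getzler, Maurer--Cartan elements and homotopical perturbation theory, arXiv:1802.06736.

\bibitem{GJ} E. Getzler and J.D.S. Jones, Operads, homotopy algebra and iterated integrals for double loop spaces, arXiv:hep-th/9403055.

\bibitem{Hinich} V. Hinich, Descent of Deligne groupoids, Internat. Math. Res. Notices {\bf 1997}, no.~5, 223--239.

\bibitem{HLV} E. Hoffbeck, J. Leray and B. Vallette, Simplicial properadic homotopy, arXiv:2505.22004.

\bibitem{Kim} T. Kim, Homotopy models for $L_\infty[1]$-algebras in higher degrees, arXiv:2606.28985.

\bibitem{Kontsevich} M. Kontsevich, Deformation quantization of Poisson manifolds, Lett. Math. Phys. {\bf 66} (2003) 157--216.

\bibitem{KS} A. Kraft and J. Schnitzer, The homotopy class of twisted $L_\infty$-morphisms, arXiv:2102.10645.

\bibitem{LH} K. Lef\`evre-Hasegawa, Sur les $A_\infty$-cat\'egories, arXiv:math/0310337.

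\bibitem{LG} B. Le Grignou, Homotopy theory of unital algebras, arXiv:1612.02254.

\bibitem{LV} J.-L. Loday and B. Vallette, {\it Algebraic operads}, Grundlehren Math. Wiss. {\bf 346}, Springer, 2012.

\bibitem{MR} A. Milham and C.L. Rogers, On the Goldman--Millson theorem for $A_\infty$-algebras in arbitrary characteristic, arXiv:2205.13099.

\bibitem{Petersen} D. Petersen, A closer look at Kadeishvili's theorem, arXiv:1905.10877.

\bibitem{Quillen} D. Quillen, {\it Homotopical algebra}, Lecture Notes in Math. {\bf 43}, Springer, 1967.

\bibitem{Rogers} C.L. Rogers, An explicit model for the homotopy theory of finite type Lie $n$-algebras, arXiv:1809.05999.

\bibitem{Vallette} B. Vallette, Homotopy theory of homotopy algebras, arXiv:1411.5533.

\end{thebibliography}

\end{document}
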